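# Coarse-to-fine testing is optimal: a proof by telescoping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchard and Geman proved that coarse-to-fine search minimizes the mean cost of testing a hierarchy, provided the cost-to-power ratio of each test is at most the sum of its children's ratios. We prove this theorem from one expectation identity and one telescoping sum, with no induction or exchange argument. A second short argument, based on sharing costs among patterns, reproves their variable-power theorem for the harmonic cost function. It also proves optimality for every power function in the setting of their simulations, which they left open. Two small examples show that optimality can fail in their general variable-power model.

## 1. The theorem

### The model

In the model of Blanchard and Geman [1], a finite set of patterns is organized into subsets called attributes. The attributes form a tree under inclusion, with the singletons at the bottom. Each attribute has a binary test, and the outcome 0 rules out every pattern in that attribute. The tests are independent under the background distribution, which is used for all probabilities. One pays for each test performed, and pays a penalty $c^*$ for each pattern not ruled out at the end.

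As in [1, §4.5.4], attach below each singleton a new leaf whose test costs $c^*$ and always returns 0. Paying the penalty is the same as testing that leaf. Conversely, leaf tests give no information, so they can be postponed to the end and dropped when redundant. The problem is therefore the following.

We have a finite tree with root $o$, drawn at the top. Write $\operatorname{ch}(v)$ for the set of children of $v$. A *branch* is a path from the root to a leaf. Each node $v$ has an outcome $X_v\in\{0,1\}$, a cost $c_v\ge0$, and a *power* $\beta_v=\mathbb P(X_v=0)>0$. The outcomes are independent, and $X_v=0$ at every leaf.

A *strategy* $T$ is a decision tree that tests nodes adaptively, in any order and each at most once. It may stop only when it has seen a 0 on every branch. Its cost $C(T)$ is the sum of the costs of the tests performed. A strategy is *coarse-to-fine* (CTF) if it tests a node if and only if all strict ancestors of that node have already been tested and returned 1.

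The main theorem of [1] is announced in its Section 3 and stated as its Corollary 1.

**Theorem 1 (Blanchard–Geman).** *Put $r_v=c_v/\beta_v$. Suppose that*

$$
d_v:=\Big(\sum_{w\in\operatorname{ch}(v)}r_w\Big)-r_v\ \ge\ 0
\qquad\text{for every internal node }v.
$$

*Then every CTF strategy minimizes $\mathbb E\,C(T)$ over all strategies.*

### Previous work

The only earlier proof I know is the original one. It has three stages:

1. The mean cost is rewritten as a sum over coverings [1, Lemma 1].
2. An exchange argument moves the root test to the front, tracking the probability of each covering through four cases [1, Theorem 3].
3. An induction on depth, using "conditional strategies" obtained by pruning decision trees, extends this to the whole hierarchy [1, Theorem 2].

Later work has used the ratio to design hierarchies [2] and has studied hierarchical search with missed detections [3].

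For tests whose powers can be chosen, [1, Theorem 6] proves CTF optimality for one function relating cost to power, the *harmonic* function. That proof uses repeated exchanges and a four-variable inequality. Simulations suggested a much more general result, which is posed as an open problem in [1, §§6.3, 6.5, 9.2].

### What is new

- Section 2 proves Theorem 1 in full. Stages 2 and 3, and the sum over coverings, are replaced by one telescoping identity.
- Section 3 gives an exact formula for the excess cost of any strategy, and recovers the other fixed-power theorems of [1].
- Section 4 gives a short proof of the harmonic theorem. The same proof establishes CTF optimality for every continuous power function when cost is proportional to attribute size and all leaves have the same depth.
- Section 5 shows that neither of these last two conditions can simply be dropped.

Identity (1) below is due to Blanchard and Geman [1, equation (10)], and we include its proof. The general plan is to amortize costs and then compare strategies outcome by outcome. It comes from Weber's proof of the Gittins index theorem [4] and the proof of Pandora's rule by Kleinberg, Waggoner and Weyl [5]. Singla [6] applied it to covering problems. No result from any of these papers is assumed.

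## 2. Proof of Theorem 1

For a set $S$ of nodes, write $r(S)=\sum_{v\in S}r_v$, and define $d(S)$ likewise. Fix a strategy $T$, and let $Z$ be the set of nodes at which it sees a 0.

Whether $T$ tests $v$ depends only on the outcomes at other nodes. Hence $\mathbb P(v\in Z)=\beta_v\,\mathbb P(v\text{ is tested})$. Multiplying by $r_v$ and summing gives

$$
\mathbb E\,C(T)=\mathbb E\,r(Z). \tag{1}
$$

It is enough to show that a CTF strategy minimizes $r(Z)$ for every vector of outcomes. Fix the outcomes, and define:

- $H$, the set of nodes of $Z$ that have no strict ancestor in $Z$;
- $U$, the set of nodes with no element of $Z$ at or above them;
- $U^*$, the set of nodes with no outcome 0, seen or unseen, at or above them.

The set $U$ contains no leaf, by the stopping rule. Also $U\supseteq U^*$, and $U^*$ does not depend on $T$.

The nodes with no strict ancestor in $Z$ can be listed in two ways: as the disjoint union of $U$ and $H$, or as the root together with the children of the nodes of $U$. Summing $r$ over both lists gives

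$$
r(U)+r(H)=r_o+\sum_{v\in U}r(\operatorname{ch}(v)).
$$

Therefore

$$
r(Z)\ \ge\ r(H)\ =\ r_o+d(U)\ \ge\ r_o+d(U^*). \tag{2}
$$

The right side does not depend on $T$. A CTF strategy never tests below a 0, so it has $Z=H$. It sees the first 0 on every branch, so it has $U=U^*$. Thus it attains equality throughout (2). ∎

**Remark.** The proof uses only $c_v=\beta_vr_v$ and $r_v\ge0$, so it allows a dummy node with $c_v=\beta_v=r_v=0$. A dummy root covers the case of several coarsest attributes.

## 3. Other fixed-power statements

Identity (1) and the equality in (2) hold whatever the signs of the $d_v$. They give the exact difference in cost.

**Corollary 2.** *For every strategy $T$, with no assumption on the $d_v$,*

$$
\mathbb E\,C(T)-\mathbb E\,C(\mathrm{CTF})
=\mathbb E\big[r(Z\setminus H)+d(U\setminus U^*)\big].
$$

The first term accounts for redundant zeros. The second accounts for overlooked ones.

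Our proof does not need Theorems 1–3 of [1]. Their hypotheses differ from that of the main theorem, so we prove them too for completeness.

**Proposition 3.**

**(a)** [1, Theorem 1] *If the tree is a path, it is optimal to test in increasing order of $r_v$ until a 0 appears.*

**(b)** [1, Theorem 3] *If $r_o\le r(S)$ for every set $S$ meeting all branches, then some optimal strategy tests the root first.*

**(c)** [1, Theorem 2] *Suppose that, for every $v$, some optimal strategy for the subtree rooted at $v$ tests $v$ first. Then CTF is optimal.*

*Proof.* (a) For every strategy, $Z$ contains a node with outcome 0. For the stated strategy, $Z$ consists of a single such node, and it has the least ratio. Apply (1).

(b) Given $T$, let $T'$ test the root, stop on 0, and otherwise follow $T$ without repeating the root test. If $X_o=1$, then $Z(T')=Z(T)$. If $X_o=0$, then $r(Z(T'))=r_o\le r(Z(T))$. Apply (1).

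(c) We condense the argument of [1]. Let $M_v$ be the optimal mean cost for the subtree at an internal node $v$. Take an optimal strategy that starts at $v$, and a child $w$ of $v$. Once we fix $X_v=1$ and all other outcomes outside the subtree at $w$, the tests made inside that subtree form a strategy for it. Hence

$$
M_v\ge c_v+(1-\beta_v)\sum_{w\in\operatorname{ch}(v)}M_w.
$$

The CTF costs satisfy this recursion with equality and agree with $M_v$ at the leaves. By induction they are at most $M_v$. ∎

## 4. Variable powers

Now each internal node $v$ has a weight $a_v>0$. It may be tested at most once, at a power $\beta\in[0,1]$ chosen by the strategy, for a cost of $a_v\Psi(\beta)$. Leaves still return 0 and cost $c^*>0$. We assume that $\Psi$ is continuous and nonnegative, with $\Psi(0)=0$ and $\Psi(1)>0$.

Let $n_v$ be the number of leaves at or below $v$. The model of [1, §6] has $a_v=\Gamma(n_v)$ with $\Gamma$ subadditive, takes $\Psi$ convex and strictly increasing, and normalizes $c^*=\Gamma(1)=\Psi(1)=1$.

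Tests at distinct nodes are independent. Since no node is tested twice, we may realize them with independent uniform variables $\xi_v\in[0,1]$: the test of $v$ at power $\beta$ returns 0 when $\xi_v\le\beta$.

Following [1], define for $a,x>0$

$$
\Phi_a(x)=\min_{0\le\beta\le1}\big[a\Psi(\beta)+(1-\beta)x\big]>0.
$$

Note that $\Phi_{ta}(tx)=t\Phi_a(x)$ for $t>0$. Set $K_\ell=c^*$ at each leaf $\ell$. At each internal node set

$$
S_v=\sum_{w\in\operatorname{ch}(v)}K_w,
\qquad K_v=\Phi_{a_v}(S_v).
$$

**Lemma 4** ([1, Theorem 4]). *The least mean cost of a CTF strategy is $K_o$. It is attained, in any CTF order, by testing each internal node $v$ at a power that achieves the minimum in $\Phi_{a_v}(S_v)$.*

*Proof.* For a CTF strategy, let $p_v$ be the probability of testing $v$, and $e_v$ the mean amount spent at $v$. The children of an internal node $v$ are tested exactly when $v$ is tested and returns 1. If $\beta$ denotes the possibly random power chosen at $v$, then

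$$
e_v+\sum_{w\in\operatorname{ch}(v)}p_wK_w
=\mathbb E\Big[\mathbf 1_{\{v\text{ tested}\}}\big(a_v\Psi(\beta)+(1-\beta)S_v\big)\Big]
\ge p_vK_v.
$$

Equality holds exactly when the chosen power is almost surely a minimizer. At a leaf, $e_v=p_vK_v$. Summing over all nodes and cancelling gives $\sum_v e_v\ge K_o$, with equality for the stated powers. ∎

**Theorem 5.** *In each of the following cases, every strategy has mean cost at least $K_o$, so CTF is optimal.*

**(a)** *$\Psi(\beta)=2-2\sqrt{1-\beta}-\beta$, and the tree and weights are arbitrary.*

**(b)** *$a_v=n_v$ for every internal node, all leaves have the same depth, and $\Psi$ is arbitrary.*

Part (a) is the optimality assertion of [1, Theorem 6]. Part (b) is new to my knowledge. It includes all the strategy simulations of [1, §6.5], which use $\Gamma(k)=k$ and complete dyadic hierarchies.

*Proof.* We share the cost of each test among the leaves below it, and bound each leaf's charge separately.

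**The shares.** Consider the downward random walk that moves from a node $u$ to its child $w$ with probability $K_w/S_u$. Let $\theta_{v,\ell}$ be the probability that the walk started at $v$ ends at the leaf $\ell$. Whenever $v$ is tested, charge the fraction $\theta_{v,\ell}$ of its cost to $\ell$. The charges add up to the cost of the strategy.

Fix a leaf $\ell$, with branch $o=v_1,\dots,v_m,v_{m+1}=\ell$. Write $\theta_j=\theta_{v_j,\ell}$ and $b_j=\theta_ja_{v_j}$. The definition of the walk gives $\theta_jS_{v_j}=\theta_{j+1}K_{v_{j+1}}$. By homogeneity,

$$
\theta_jK_{v_j}=\Phi_{b_j}(\theta_{j+1}K_{v_{j+1}}).
$$

Since $\theta_{m+1}=1$, it follows that

$$
\theta_{o,\ell}K_o=\Phi_{b_1}\circ\cdots\circ\Phi_{b_m}(c^*). \tag{3}
$$

**One leaf's charge.** Take any strategy, and condition on all $\xi_u$ with $u$ off this branch. Consider the run in which every test among $v_1,\dots,v_m$ is answered 1. This run is deterministic. It tests some of these nodes, in an order $v_{\pi(1)},\dots,v_{\pi(k)}$ and at powers $\beta_1,\dots,\beta_k$. It must also test $\ell$.

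The actual run agrees with this one until one of these $k$ tests returns 0. Extend $\pi$ to a permutation of $\{1,\dots,m\}$, and set $\beta_j=0$ for $j>k$. The conditional mean charge to $\ell$ is then at least

$$
\sum_{j=1}^m b_{\pi(j)}\Psi(\beta_j)\prod_{i<j}(1-\beta_i)
+c^*\prod_{i=1}^m(1-\beta_i).
$$

This equals $f_1\circ\cdots\circ f_m(c^*)$, where $f_j(x)=b_{\pi(j)}\Psi(\beta_j)+(1-\beta_j)x$. Each $f_j$ is nondecreasing and satisfies $f_j\ge\Phi_{b_{\pi(j)}}$. So the conditional mean charge is at least

$$
\Phi_{b_{\pi(1)}}\circ\cdots\circ\Phi_{b_{\pi(m)}}(c^*). \tag{4}
$$

If the maps $\Phi_{b_1},\dots,\Phi_{b_m}$ commute, then (4) equals $\theta_{o,\ell}K_o$ by (3). Taking expectations and summing over $\ell$ then proves the theorem.

**The maps commute.** In case (a), put $s=\sqrt{1-\beta}$. Then $\Psi(\beta)=(1-s)^2$, and

$$
\Phi_b(x)=\min_{0\le s\le1}\big[b(1-s)^2+xs^2\big]=\Big(\frac1b+\frac1x\Big)^{-1}.
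$$

Each map adds a constant to $1/x$, so the maps commute.

In case (b), induction on the height $h$ of $v$ gives $K_v=n_v\Phi_1^{\circ h}(c^*)$, where $\Phi_1^{\circ h}$ is the $h$-fold iterate. Thus $K_w/S_v=n_w/n_v$ for every child $w$ of $v$. It follows that $\theta_{v,\ell}=1/n_v$ for each leaf $\ell$ below $v$. Every $b_j$ is therefore 1, and the maps are identical. ∎

Blanchard and Geman observed that the harmonic maps commute [1, Lemma 5], and that in this case $K_o$ is the conductance of a resistor network. In that network, $\theta_{v,\ell}$ is the fraction of the current through $v$ that reaches $\ell$. Sharing costs in these proportions makes commutation sufficient, so their stronger switching inequality is not needed.

## 5. CTF can fail with variable powers

**Proposition 6.** *In the variable-power model of [1], CTF can fail to be optimal in each of these situations:*

**(a)** *there are two patterns at the same depth, and $\Gamma(2)$ is any prescribed number in $(1,2)$;*

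**(b)** *$\Gamma(k)=k$, and there are three patterns, not all at the same depth.*

*Proof.* Take $c^*=1$. We first use convex piecewise linear functions $\Psi$. For these, the minimum defining $\Phi_b$ is attained at a breakpoint or an endpoint.

(a) The attributes are $\{1,2\}$, $\{1\}$ and $\{2\}$. Given $a\in(1,2)$, let $\Gamma(k)=1+(a-1)(k-1)$, which is increasing and subadditive. Put $q=\sqrt{a/2}<1$, and let $\Psi$ interpolate

$$
(0,0),\qquad(1-q,0),\qquad(1,1).
$$

Tests of power $1-q$ are free, and $\Phi_b(x)=\min(qx,b)$. Each singleton has $K=q$, so the best CTF cost is $K_o=\min(2q^2,a)=2q^2$.

Instead, begin by testing $\{1\}$ at power $1-q$.

- If it returns 1, test the root at power 1.
- If it returns 0, test the root and $\{2\}$ at power $1-q$. Pay the penalty for pattern 2 if both return 1.

The mean cost is

$$
qa+(1-q)q^2=q^2(1+q)<2q^2.
$$

(b) The root has children $\{1,2\}$ and $\{3\}$, and $\{1,2\}$ splits into singletons. Let $\Psi$ interpolate

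$$
(0,0),\qquad(\tfrac12,0),\qquad(\tfrac34,\tfrac1{24}),\qquad(1,1).
$$

Then $\Phi_b(x)=\min\big(\tfrac x2,\ \tfrac b{24}+\tfrac x4,\ b\big)$. Hence

$$
K_{\{i\}}=\Phi_1(1)=\tfrac7{24},\qquad
K_{\{1,2\}}=\Phi_2(\tfrac7{12})=\tfrac{11}{48},\qquad
K_o=\Phi_3(\tfrac{25}{48})=\tfrac{49}{192}.
$$

Instead, begin by testing $\{3\}$ at power $3/4$. Next test the root, at power $1/2$ if the first answer was 0 and at power $3/4$ otherwise. If the root returns 1, run the best CTF strategy on the subtree at $\{1,2\}$, and pay the penalty for pattern 3 if it has not been ruled out. The mean cost is

$$
\frac1{24}+\frac34\cdot\frac12\cdot\frac{11}{48}
+\frac14\left(\frac3{24}+\frac14\Big(\frac{11}{48}+1\Big)\right)
=\frac{181}{768}<\frac{196}{768}=K_o.
$$

Finally, [1] requires $\Psi$ to be strictly increasing. In either example, replace $\Psi(\beta)$ by $(1-\varepsilon)\Psi(\beta)+\varepsilon\beta^2$. This function is strictly increasing and strictly convex, with the same values at 0 and 1. The cost of every strategy changes by at most $\varepsilon\sum_v a_v$, so both strict inequalities persist for small $\varepsilon>0$. ∎
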